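\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-Hessianizable metrics on the plane]
      {Complete metrics on the plane\\ that are not Hessianizable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Riemannian metric $g$ on a simply connected surface~$M$ is called
\emph{Hessianizable} if there are a local diffeomorphism
$(x^1,x^2):M\to\mathbb{R}^2$ and a function $f:M\to\mathbb{R}$ for which
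$$
g = \frac{\partial^2 f}{\partial x^i\partial x^j}\,\d x^i\circ\d x^j.
$$
Every smooth surface metric is known to have this property locally.
This article shows that it can fail globally, even for complete metrics
on the plane: no metric on $\mathbb{R}^2$ that ends in a hyperbolic cusp
is Hessianizable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

A \emph{Hessian structure} on a Riemannian manifold $(M,g)$ is a flat,
torsion-free connection~$D$ such that, in local $D$-affine
coordinates~$x^i$, one has%
\footnote{Repeated indices are summed, and $\circ$ is the symmetric
product. Manifolds are connected, and all objects are smooth.}
\begin{equation}\label{eq: hessian}
g = \frac{\partial^2f}{\partial x^i\partial x^j}\,\d x^i\circ\d x^j
\end{equation}
for some locally defined function~$f$. In information geometry, this is
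known as a \emph{dually flat structure}. Call $g$ \emph{Hessianizable}
if it admits one. When $M$ is simply connected, the $x^i$ and $f$ continue
to functions on all of~$M$, so the definition agrees with the one in the
abstract. Whether a given metric is Hessianizable is a basic question of
the subject, posed in the book of Amari and Nagaoka~\cite{AmariNagaoka}
(see also Problem~1 in~\cite{AmariArmstrong}).

In dimensions greater than~$2$, a generic metric is not even locally
Hessianizable~\cite{AmariArmstrong,Bryant}. On a surface, however,
\eqref{eq: hessian} consists of three equations for the three unknowns
$(x^1,x^2,f)$, and there is no local obstruction. This was proved for
real-analytic metrics by Amari and Armstrong~\cite{AmariArmstrong} and
by Bryant, and for smooth metrics by Han and Wang~\cite{HanWang} and by
Bryant~\cite{Bryant}. For surfaces, then, what remains is the global
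question.

The known global obstructions for surfaces are topological. A closed
surface with a flat, torsion-free connection has Euler characteristic
zero~\cite{Benzecri}. In any dimension, a closed Hessian manifold has
infinite fundamental group~\cite{AyTuschmann}, and the universal cover of
a complete one is a convex domain~\cite{ShimaYagi}. The last fact
restricts the topology of complete Hessian surfaces; see~\cite{Liu}.
None of these results excludes any metric on the plane. One might well
expect every such metric to be Hessianizable, since the local solutions
depend on three arbitrary functions of one variable and can be chosen
so that the system is hyperbolic, whatever the sign of the
curvature~\cite{Bryant}.

The main result of this article, Theorem~\ref{thm: plane}, is that this
expectation is false:
\begin{quote}
\emph{A metric on $\bbR^2$ that is isometric to a hyperbolic cusp outside
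a compact set admits no Hessian structure.}
\end{quote}
For example, one can take a horn of the pseudosphere in $\bbR^3$ and close
its wide end with any smooth cap. To my knowledge, these are the first
non-Hessianizable metrics on a contractible surface. No assumption is made
on the growth of the unknowns or on the type of the system along the
solution.

Setting $p_i=\partial f/\partial x^i$ identifies solutions
of~\eqref{eq: hessian} with isometric Lagrangian immersions into
$T^*\bbR^2$, endowed with the split metric $\d p_i\circ\d x^i$
(cf.~\cite{Totaro}). Theorem~\ref{thm: plane} is thus a counterpart of
Hilbert's theorem~\cite{Hilbert} that the hyperbolic plane, which immerses
isometrically in $\bbR^3$ locally, does not do so globally. The mechanism
is different, though. The hyperbolic plane is Hessianizable, and so is the
cusp by itself (Remark~\ref{rem: cylinders}).

The proof starts from the observation that, where the curvature is
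negative, the Hessian matrix $G$ of~$f$ increases along the gradient lines
of $\log\det G$. To exploit this, one has to show that no gradient line
comes in from the far end of the cusp and returns there without ever
leaving the cusp. This follows from an \emph{a priori} estimate that holds
for every Hessian structure on a cusp (Theorem~\ref{thm: growth}). The
outcome is that $G$ or $G^{-1}$ is bounded (Theorem~\ref{thm: dichotomy}).
Then $p_1$ or $x^1$ is a Lipschitz function without critical points, and
a plane that ends in a cusp has no such function.

The general facts about Hessian structures that are recalled in the next
section can be found in~\cite{Shima}.

\section{The structure equations}\label{sec: structure}

Let $D$ be a Hessian structure on $(M,g)$, and let $\nabla$ be the
Levi-Civita connection of~$g$, with curvature~$R$. In $D$-affine
coordinates, write $G=(G_{ij})$ for the Hessian matrix of~$f$ and
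$(G^{ij})$ for its inverse. Since $\d p_i=G_{ij}\,\d x^j$, one has
\begin{equation}\label{eq: norms}
|\d x^1|^2 = G^{11}\qquad\text{and}\qquad |\d p_1|^2 = G_{11}\,.
\end{equation}

The cubic form $A=\tfrac12 Dg$ has components
$\tfrac12\,\partial^3f/\partial x^i\partial x^j\partial x^k$, so it is
fully symmetric. Define self-adjoint endomorphisms $A_X$ by
$g(A_XY,Z)=A(X,Y,Z)$. The components of $A$ are also the Christoffel
symbols of the first kind of~$g$, so $D_X=\nabla_X-A_X$. The flatness
of~$D$ therefore reads
$$
0 = R(X,Y)-(\nabla_XA)_Y+(\nabla_YA)_X+[A_X,A_Y].
$$
The self-adjoint part of this identity is the \emph{Codazzi equation},
\begin{equation}\label{eq: Codazzi}
\nabla A\ \text{is fully symmetric},
\end{equation}
and its skew-adjoint part is the \emph{Gauss equation},
\begin{equation}\label{eq: Gauss}
R(X,Y) = -[A_X,A_Y].
\end{equation}
So far, the dimension has been arbitrary. From now on, $M$ is a surface,
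with Gauss curvature~$K$. In an orthonormal frame $(e_1,e_2)$,
equation~\eqref{eq: Gauss} becomes
\begin{equation}\label{eq: K}
K = {A_{112}}^2-A_{111}A_{122}+{A_{122}}^2-A_{112}A_{222}\,.
\end{equation}

\subsection{A monotone flow}
Let $h=\tfrac12\log\det G$. A change of affine coordinates alters $h$ by a
constant, and $\d h(X)=\tr A_X$ is the \emph{first Koszul form} of~$D$.
The gradient of $h$ is the globally defined vector field
$$
V = A_{e_1}e_1+A_{e_2}e_2\,.
$$

\begin{lemma}\label{lem: positive}
At a point where $K=-1$, one has $A(V,X,X)\ge|X|^2$ for every tangent
vector~$X$, and $|V|^2\ge2$.
\end{lemma}

\begin{proof}
Taking a trace in~\eqref{eq: Gauss} gives the usual formula for the Ricci
curvature of a Hessian metric,
$$
K\,|X|^2 = \sum_i g\bigl(R(e_i,X)X,e_i\bigr) = \tr\bigl({A_X}^2\bigr)-A(V,X,X).
$$
Since $A_X$ is self-adjoint, $\tr({A_X}^2)\ge0$, which proves the first
inequality. The second follows from
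$|V|^2=\tr A_V=\sum_i A(V,e_i,e_i)$.
\end{proof}

In a region where $K=-1$, an integral curve~$\gamma(s)$ of the unit vector
field $V/|V|$ will be called an \emph{orbit}. Because $Dg=2A$,
Lemma~\ref{lem: positive} shows that, along any orbit,
\begin{equation}\label{eq: monotone}
\frac{\d G}{\d s}\ \text{is positive definite}
\qquad\text{and}\qquad \frac{\d h}{\d s}\ge\sqrt2\,.
\end{equation}

\section{A scalar equation for Hessian structures on a cusp}
\label{sec: scalar}

Let $\tC$ be the horodisc $\{(y,w)\mid w\ge\sqrt2\}$ in the upper
half-plane, with the metric $g=(\d y^2+\d w^2)/w^2$ of curvature~$-1$.
A \emph{cusp} is a quotient~$\cC$ of $\tC$ by a translation
$\tau(y,w)=(y+\ell,w)$, where $\ell>0$. (The bound $\sqrt2$ is only a
normalization, since $\ell$ is arbitrary.) Set
$$
t = \tfrac12w^2\qquad\text{and}\qquad u = t+\tfrac12y^2 .
$$
The function $t\ge1$ descends to~$\cC$, where its level sets are circles
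of length $\ell/\sqrt{2t}$. On~$\tC$, the function $u$ is proper, and
\begin{equation}\label{eq: uty}
1\le t\le u\qquad\text{and}\qquad y^2\le 2u .
\end{equation}

Fix a Hessian structure on~$\cC$, and lift it to~$\tC$.

\subsection{A potential}
In constant curvature, Codazzi tensors can be written in terms of a single
function (see~\cite{Ferus} for quadratic forms). Here is a convenient
version of this fact for the cubic form~$A$.

The coordinates $(y,u)$ identify $\tC$ with the convex region
$u\ge1+\tfrac12y^2$ in~$\bbR^2$. Let $\nabla^0$ be the flat connection for
which these coordinates are affine. (It has no relation to~$D$.) The
geodesics of~$g$ are the curves $y=y_0$ and $(y-y_0)^2+w^2={r_0}^2$, and
all of these are straight lines in the coordinates $(y,u)$. Hence
$\nabla$ and $\nabla^0$ are projectively equivalent, i.e.,
$$
\nabla_XY=\nabla^0_XY+\pi(X)\,Y+\pi(Y)\,X
$$
for some $1$-form~$\pi$. Because the area form $w^{-3}\,\d y\wedge\d u$ is
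$\nabla$-parallel, $\pi=-\d w/w$. It follows that
$$
\nabla_lA_{ijk} = w^{-2}\,\nabla^0_l\bigl(w^2A_{ijk}\bigr)
-\bigl(\pi_lA_{ijk}+\pi_iA_{ljk}+\pi_jA_{ilk}+\pi_kA_{ijl}\bigr).
$$
The last sum is symmetric in all four indices. So, with $B=w^2A$, the
Codazzi equation says that $\nabla^0B$ is fully symmetric. Three
applications of the Poincar\'e Lemma give a function $\varphi$ on~$\tC$
such that
\begin{equation}\label{eq: potential}
B = w^2A=(\nabla^0)^3\varphi .
\end{equation}
This \emph{potential} is unique up to an element of the $6$-dimensional
space~$\cP$ of polynomials of degree at most~$2$ in $(y,u)$.

From now on, the symbols $\partial_y$ and $\partial_t$, and the
subscripts $y$ and~$t$, refer to the coordinates $(y,t)$. In the affine
coordinates $(y,u)$, the vector fields $\partial_y$ and $\partial_t$ have
components $(1,y)$ and $(0,1)$. Thus $\partial_t$ is $\nabla^0$-parallel,
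while $\nabla^0_{\partial_t}\partial_y=0$ and
$\nabla^0_{\partial_y}\partial_y=\partial_t$. Let $B_k$ be the value
of~$B$ on $k$ copies of $\partial_y$ and $3-k$ copies of~$\partial_t$.
Then
\begin{equation}\label{eq: Bk}
B_0=\varphi_{ttt}\,,\quad B_1=\varphi_{tty}\,,\quad
B_2=\varphi_{tyy}-\varphi_{tt}\,,\quad B_3=\varphi_{yyy}-3\varphi_{ty}\,.
\end{equation}
In the orthonormal frame $e_1=w^2\partial_t$, $e_2=w\,\partial_y$, one has
$$
A_{111}=w^4B_0\,,\quad A_{112}=w^3B_1\,,\quad
A_{122}=w^2B_2\,,\quad A_{222}=w\,B_3\,.
$$
Substituting into~\eqref{eq: K} and dividing by $w^4=4t^2$ gives
\begin{equation}\label{eq: scalar}
2t\,\bigl({B_1}^2-B_0B_2\bigr)+\bigl({B_2}^2-B_1B_3\bigr)=-\frac1{4t^2}\,.
\end{equation}

\subsection{A normalization}
The potential need not descend to~$\cC$, but its failure to do so is
measured by two constants. Let
$$
\varphi_1=yt^2+\tfrac13y^3t+\tfrac1{20}y^5
\qquad\text{and}\qquad \varphi_2=yt,
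$$
so that $\partial_y\varphi_1=u^2$ and $\partial_y\varphi_2=t$.

\begin{lemma}\label{lem: normal}
The potential can be chosen in the form
\begin{equation}\label{eq: normal}
\varphi=\psi+a\,\varphi_1+b\,\varphi_2\,,
\end{equation}
where $a$ and $b$ are constants and $\psi\circ\tau=\psi$.
\end{lemma}

\begin{proof}
The map $\tau$ is affine in $(y,u)$ and preserves~$B$. Hence
$(\tau^*-1)\varphi$ lies in~$\cP$ for any potential~$\varphi$.

Since $\partial_yu=y$, the operator $\partial_y$ acts nilpotently
on~$\cP$, with image
$$
\cP'=\operatorname{span}\{\,1,\ y,\ u+y^2,\ yu\,\}.
$$
The polynomials $u^2$ and $t=u-\tfrac12y^2$ span a complement to~$\cP'$.
On~$\cP$, the operator $\tau^*-1=\exp(\ell\,\partial_y)-1$ is the product
of $\partial_y$ with an invertible operator that commutes with it, so its
image is also~$\cP'$. Finally, $(\tau^*-1)\varphi_2=\ell t$, and
$$
(\tau^*-1)\varphi_1=\int_0^\ell\exp(s\,\partial_y)\,u^2\,\d s
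\ \in\ \ell u^2+\cP' .
$$
Thus there are constants $a$ and $b$ and a polynomial $q\in\cP$ such that
$\varphi-q-a\varphi_1-b\varphi_2$ is $\tau$-invariant. Now replace
$\varphi$ by $\varphi-q$.
\end{proof}

For a potential of the form~\eqref{eq: normal}, the
formulas~\eqref{eq: Bk} become
\begin{equation}\label{eq: Bpsi}
\begin{aligned}
B_0&=\psi_{ttt}\,,&\qquad B_1&=\psi_{tty}+2a,\\
B_2&=\psi_{tyy}-\psi_{tt}\,,&\qquad B_3&=\psi_{yyy}-3\psi_{ty}-4at-3b .
\end{aligned}
\end{equation}

\section{Growth}\label{sec: growth}

The left side of~\eqref{eq: scalar} is an indefinite quadratic form
in~$B$. Nevertheless, averaging it over the closed horocycles and
integrating twice in~$t$ produces a sum of squares. The calculation is
similar in spirit to the one that Heinz~\cite{Heinz} used to study graphs
of negative curvature over a disc.

\begin{theorem}\label{thm: growth}
For every Hessian structure on a cusp~$\cC$, the
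potential~\eqref{eq: normal} has $a=0$, and there is a constant~$c$ such
that
\begin{equation}\label{eq: growth}
|\varphi|\le c\,u^{3/2}\,(1+\log u)^{1/2}\qquad\text{on }\tC .
\end{equation}
In particular, $\varphi/u^2\to0$ as $u\to\infty$.
\end{theorem}

\begin{proof}
For a $\tau$-invariant function~$k$, write
$\av{k}(t)=\frac1\ell\int_0^\ell k(y,t)\,\d y$, and let a prime denote
$\d/\d t$. Introduce the nonnegative functions
$$
L=\av{{\psi_{tt}}^2},\qquad P=\av{{\psi_{ty}}^2},\qquad
Q=\av{{\psi_{yy}}^2}.
$$
Integration by parts in~$y$ gives
\begin{align*}
\av{{\psi_{tty}}^2-\psi_{ttt}\psi_{tyy}}
 &=\av{{\psi_{tty}}^2+\psi_{ttty}\psi_{ty}}=\tfrac12P'',\\
\av{{\psi_{tyy}}^2-\psi_{tty}\psi_{yyy}}
 &=\av{{\psi_{tyy}}^2+\psi_{ttyy}\psi_{yy}}=\tfrac12Q'',\\
\av{3\psi_{tty}\psi_{ty}-2\psi_{tyy}\psi_{tt}}
 &=5\av{\psi_{tty}\psi_{ty}}=\tfrac52P' .
\end{align*}
Also, $\av{\psi_{ttt}\psi_{tt}}=\tfrac12L'$, and each of $\psi_{tty}$,
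$\psi_{ty}$, and $\psi_{yyy}$ has average zero. By~\eqref{eq: Bpsi},
therefore,
\begin{align*}
\av{{B_1}^2-B_0B_2}&=\tfrac12P''+\tfrac12L'+4a^2,\\
\av{{B_2}^2-B_1B_3}&=\tfrac12Q''+\tfrac52P'+L+8a^2t+6ab .
\end{align*}
Since $(tP)''=tP''+2P'$, the average of~\eqref{eq: scalar} can be written
as
\begin{equation}\label{eq: averaged}
\bigl(tP+\tfrac12Q\bigr)''+\bigl(\tfrac12P+tL\bigr)'
=-\frac1{4t^2}-16a^2t-6ab .
\end{equation}
Integrating twice, one finds constants $c_0$ and $c_1$ such that, for all
$t\ge1$,
\begin{multline}\label{eq: energy}
tP(t)+\tfrac12Q(t)+\int_1^t\bigl(\tfrac12P(s)+sL(s)\bigr)\,\d s\\
=c_0+c_1t+\tfrac14\log t-3ab\,t^2-\tfrac83a^2t^3 .
\end{multline}
Every term on the left is nonnegative. Letting $t\to\infty$ shows that
$a=0$. The right side is then $O(t)$, so
\begin{equation}\label{eq: bounds}
Q(t)\le ct\qquad\text{and}\qquad\int_1^t sL(s)\,\d s\le ct .
\end{equation}
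Here and below, $c$ is a constant that depends on the Hessian structure
and may change from one occurrence to the next.

On each horocycle, $\psi_y$ vanishes somewhere, so
$|\psi_y|\le\ell\,Q^{1/2}$. Hence
$$
\bigl|\psi-\av{\psi}\bigr|\le\ell^2Q^{1/2}\le c\,t^{1/2}.
$$
The average itself satisfies $\bigl|\av{\psi}''\bigr|\le L^{1/2}$.
By~\eqref{eq: bounds} and the Cauchy--Schwarz inequality,
$$
\int_1^tL(s)^{1/2}\,\d s
\le\Bigl(\int_1^t sL(s)\,\d s\Bigr)^{1/2}
   \Bigl(\int_1^t\frac{\d s}s\Bigr)^{1/2}
\le c\,(t\log t)^{1/2}.
$$
This bounds $\av{\psi}'$, and one more integration gives
$|\psi|\le c\,t^{3/2}(1+\log t)^{1/2}$. Because $\varphi=\psi+b\,yt$, the
estimate~\eqref{eq: growth} now follows from~\eqref{eq: uty}.
\end{proof}

\section{Orbits and global non-Hessianizability}\label{sec: global}

It remains to combine Theorem~\ref{thm: growth} with the positivity in
Lemma~\ref{lem: positive}.

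\subsection{The orbits in a cusp}
The following argument requires no information about the shape of an
orbit. In particular, the orbit is allowed to wind around the cusp
arbitrarily.

\begin{lemma}\label{lem: escape}
For any Hessian structure on a cusp~$\cC$, there is no orbit
$\gamma:\bbR\to\cC$ that is defined on the whole real line.
\end{lemma}

\begin{proof}
Suppose that there is one, and denote a lift of it to~$\tC$ by~$\gamma$
as well. The function $h$ is single-valued on~$\tC$, and
by~\eqref{eq: monotone} it is unbounded along each half of~$\gamma$.
Neither half lies in a compact set, so
\begin{equation}\label{eq: unbounded}
\limsup_{s\to+\infty}u\bigl(\gamma(s)\bigr)
=\limsup_{s\to-\infty}u\bigl(\gamma(s)\bigr)=\infty .
\end{equation}

Regard $\tC$ as a subset of $\bbR^2$ by means of $(y,u)$, and let
$\varphi$ be the potential of Theorem~\ref{thm: growth}. Let $T_s\in\cP$ be
the second-order Taylor polynomial of~$\varphi$ at the point~$\gamma(s)$.
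For a fixed $z\in\bbR^2$, the terms of order less than three cancel when
$T_s(z)$ is differentiated in~$s$, leaving
$$
\frac{\d}{\d s}\,T_s(z)
=\tfrac12\,B\bigl(\gamma'(s),\,z-\gamma(s),\,z-\gamma(s)\bigr).
$$
This is nonnegative by Lemma~\ref{lem: positive}, since $B$ is a positive
multiple of~$A$ and $\gamma'$ is a positive multiple of~$V$. Thus $T_s(z)$
is a nondecreasing function of~$s$ for each~$z$. Fix $s_0\in\bbR$. Because
$\varphi(\gamma(s))=T_s(\gamma(s))$, it follows that
\begin{equation}\label{eq: Taylor}
\begin{aligned}
\varphi\bigl(\gamma(s)\bigr)&\ge T_{s_0}\bigl(\gamma(s)\bigr)
&&\text{for }s\ge s_0\,,\\
\varphi\bigl(\gamma(s)\bigr)&\le T_{s_0}\bigl(\gamma(s)\bigr)
&&\text{for }s\le s_0\,.
\end{aligned}
\end{equation}

Put $\lambda(s)=\varphi_{tt}(\gamma(s))$. The coefficient of $u^2$ in
$T_{s_0}$ is $\tfrac12\lambda(s_0)$, so \eqref{eq: uty} gives
$$
T_{s_0}=\tfrac12\lambda(s_0)\,u^2+O\bigl(u^{3/2}\bigr)
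\qquad\text{on }\tC .
$$
Divide the inequalities~\eqref{eq: Taylor} by $u(\gamma(s))^2$, and use
\eqref{eq: unbounded} together with $\varphi/u^2\to0$. The first inequality
yields $\lambda(s_0)\le0$, and the second yields $\lambda(s_0)\ge0$. Since
$s_0$ was arbitrary, $\lambda$ vanishes identically. But
$\lambda'=B(\gamma',\partial_t,\partial_t)$ is strictly positive by
Lemma~\ref{lem: positive}, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm: dichotomy}
Suppose that a Hessian structure on a cusp~$\cC$ has single-valued affine
coordinates $(x^1,x^2):\cC\to\bbR^2$. Then at least one of the
matrix-valued functions $G$ and $G^{-1}$ is bounded on~$\cC$.
\end{theorem}

\begin{proof}
By hypothesis, $G$ and $h$ are single-valued on~$\cC$. Let $S$ be the
circle $\{t=2\}$. Let $U_+$ be the set of points in $\{t>2\}$ whose forward
orbit enters the open annulus $\{1<t<2\}$, and define $U_-$ in the same way
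using backward orbits. Both sets are open. The orbit of a point of
$\{t>2\}$ that lay in neither set would remain in $\{t\ge2\}$. Having unit
speed, it would be defined for all time, contrary to
Lemma~\ref{lem: escape}. Hence $U_+\cup U_-=\{t>2\}$.

A point of $U_+\cap U_-$ lies on an arc of an orbit that has both endpoints
on~$S$. By~\eqref{eq: monotone}, the length of such an arc is at most
$$
\delta=\frac1{\sqrt2}\Bigl(\max_Sh-\min_Sh\Bigr).
$$
Consequently, $U_+\cap U_-$ does not meet the set $N=\{t>2e^{2\delta}\}$,
whose points are at distance greater than $\delta$ from~$S$. Since $N$ is
connected, it is contained in $U_+$ or in~$U_-$.

If $N\subset U_+$, then \eqref{eq: monotone} shows that, for each $z\in N$,
there is a $z'\in S$ such that $G(z)\le G(z')$ as quadratic forms. Since $S$
is compact, $G$ is bounded on~$N$. If $N\subset U_-$, then, for each
$z\in N$, there is a $z'\in S$ such that $G(z)\ge G(z')$, and so $G^{-1}$ is
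bounded on~$N$. The complement of $N$ in~$\cC$ is compact, which finishes
the proof.
\end{proof}

\subsection{Non-Hessianizability}
Say that a Riemannian surface without boundary \emph{ends in a cusp} if it
is the union of a compact set and a closed subsurface that is isometric to
a cusp. Such a surface is complete and has finite area.

\begin{theorem}\label{thm: plane}
If $g$ is a metric on $\bbR^2$ that ends in a cusp, then $(\bbR^2,g)$ has
no Hessian structure. Equivalently, there do not exist functions
$x^1$, $x^2$, and $f$ on~$\bbR^2$, with $\d x^1\wedge\d x^2$ nowhere
vanishing, that satisfy~\eqref{eq: hessian}.
\end{theorem}

\begin{proof}
Suppose that there is a Hessian structure. Since $\bbR^2$ is simply
connected, the functions $x^i$ and $p_i$ are defined on all of~$\bbR^2$.
By~\eqref{eq: norms}, neither $x^1$ nor $p_1$ has a critical point. By
\eqref{eq: norms} and Theorem~\ref{thm: dichotomy}, one of these two
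functions, say~$k$, satisfies a bound $|\d k|\le c$ on the cusp.

For $T>1$, let $M_T$ be the complement in $\bbR^2$ of the part $\{t>T\}$ of
the cusp. It is compact, and its boundary is a single circle of length
$\ell/\sqrt{2T}$. Having no critical points, $k$ attains its maximum and
its minimum over $M_T$ on this circle. Therefore
$$
\max_{M_T}k-\min_{M_T}k\le\frac{c\,\ell}{\sqrt{2T}}\,.
$$
The sets $M_T$ exhaust $\bbR^2$ as $T\to\infty$, so $k$ is constant. This
contradicts the fact that $k$ has no critical points.
\end{proof}

For an explicit example, take $g=\d r^2+\rho(r)^2\,\d\theta^2$ in polar
coordinates, where $\rho$ is smooth and positive for $r>0$, with
$\rho(r)=r$ near $r=0$ and $\rho(r)=e^{-r}$ for large~$r$. More generally,
any metric on the plane can be modified outside any given compact set so
that it ends in a cusp. Complete non-Hessianizable metrics are thus dense
among all metrics on~$\bbR^2$, in the topology of smooth convergence on
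compact sets.

\begin{remark}[Cylinders of revolution]\label{rem: cylinders}
The obstruction does not lie in the cusp alone, because every metric
$g=\d r^2+\rho(r)^2\,\d\theta^2$ on a cylinder $I\times S^1$ is
Hessianizable. To see this, define $\sigma(r)$ and $f(r)$ by
$$
\rho\,\sigma'=\rho'+\sqrt{1+(\rho')^2}\qquad\text{and}\qquad
\d f=-\rho^2\,\d\sigma .
$$
The coordinates $x^1=e^{\sigma+\theta}$ and $x^2=e^{\sigma-\theta}$ change
linearly when $\theta$ increases by $2\pi$, so they define a flat
connection~$D$ on the cylinder. One has
$D\d\sigma=-\d\sigma^2-\d\theta^2$, and hence
$$
D\d f=\bigl(\rho^2(\sigma')^2-2\rho\rho'\sigma'\bigr)\,\d r^2
+\rho^2\,\d\theta^2=g .
$$
In particular, the explicit example above becomes Hessianizable when the
origin is removed.
\end{remark}

Theorem~\ref{thm: plane} supplies the missing case in an extension of
Benz\'ecri's theorem to surfaces with cusps.

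\begin{corollary}\label{cor: Euler}
Let $M$ be a noncompact surface without boundary that is the union of a
compact set and finitely many disjoint cusps. If $M$ has a Hessian
structure, then $\chi(M)=0$.
\end{corollary}

\begin{proof}
If $\chi(M)>0$, then $M$ is a plane that ends in a cusp, and
Theorem~\ref{thm: plane} applies. The exclusion of $\chi(M)<0$ uses only
completeness and is not new (cf.~\cite{Liu}), but the argument is short.

Shima and Yagi~\cite{ShimaYagi} proved that, on a simply connected Hessian
manifold with a complete metric, the affine coordinates give a
diffeomorphism onto a convex domain. So $\Gamma=\pi_1(M)$ acts freely by
affine maps on a convex domain $\Omega\subseteq\bbR^2$. If $\Omega$ is
bounded, then $\Gamma$ fixes its barycenter and is trivial. If $\Omega$ is
unbounded and is not~$\bbR^2$, then the boundary rays of its recession cone
determine one or two lines, which are permuted by the linear parts
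of~$\Gamma$. If $\Omega=\bbR^2$, then every linear part has $1$ as an
eigenvalue, so the Zariski closure of the group of linear parts does not
contain $\mathrm{SL}(2,\bbR)$ and has a solvable Lie algebra. In all three
cases $\Gamma$ is virtually solvable. Since $\Gamma$ is also free, its rank
is at most~$1$, i.e., $\chi(M)\ge0$.
\end{proof}

The examples also give rise to examples in higher dimensions.

\begin{corollary}\label{cor: products}
For $n=2$ and for every $n\ge4$, there is a complete metric on~$\bbR^n$
that is Hessianizable near each point but is not Hessianizable.
\end{corollary}

\begin{proof}
Let $M$ be a plane that ends in a cusp. It is locally
Hessianizable by~\cite{HanWang,Bryant}, which settles the case $n=2$. For
$n\ge4$, let $H$ be hyperbolic space of dimension $m=n-2$. Its metric is
the Hessian of $-\tfrac14\log\bigl(x^m-\tfrac12\sum_{i<m}(x^i)^2\bigr)$, so
the product $M\times H$ is locally Hessianizable.

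Suppose that $M\times H$ has a Hessian structure~$D$. Let $X$ be tangent
to~$M$, and let $Y$ and $Z$ be tangent to~$H$. Since $R(X,Y)=R(X,Z)=0$,
equation~\eqref{eq: Gauss} shows that $A_X$ commutes with $A_Y$ and~$A_Z$,
and hence with $R(Y,Z)$. Because $m\ge2$, the common kernel of the
operators $R(Y,Z)$ is~$TM$. Thus $A_X$ preserves~$TM$, and so does
$D_X=\nabla_X-A_X$. Each slice $M\times\{z\}$ is then locally an affine
subspace for~$D$, so it inherits a Hessian structure. This contradicts
Theorem~\ref{thm: plane}.
\end{proof}

\begin{remark}[Limits of the method]
The construction of the potential uses the constancy of the curvature on
the cusp, so ends of variable negative curvature are not covered. The
infinite length of the cusp is used as well, because the constants
in~\eqref{eq: energy} depend on the Hessian structure. In particular, the
argument does not decide whether every metric on a closed disc, or on a
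torus, is Hessianizable.
\end{remark}

\end{document}
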